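\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title[Flops and isotropic classes]{Infinite sequences of flops and
isotropic classes on holomorphic symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

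Let $\Sigma$ be a projective K3 surface and $\eta\neq 0$ a nef real divisor
class of square zero. When $\eta$ is rational it defines an elliptic
fibration. When it spans an irrational ray there is no fibration, but
intersection theory sees no difference: the numerical dimension of $\eta$ is
one in both cases.

This paper concerns the corresponding classes on a projective irreducible
holomorphic symplectic manifold $F$ of dimension $2n$, with
Beauville-Bogomolov form $(,)$. A {\em boundary class} is a nonzero class
$\eta$ in the closed movable cone with $(\eta,\eta)=0$. For ample $H$, the
Fujiki relation gives
$$\vol(\eta+\eps H)=c_F\left(2\eps(\eta,H)+\eps^2(H,H)\right)^n,$$
so every boundary class has the volume growth of a Lagrangian fibration.
Rational boundary classes become nef after finitely many flops \cite{MZ}, and
then define Lagrangian fibrations by the recent work \cite{EM}.

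An irrational boundary class need not be nef on any model. Hassett and
Tschinkel \cite{HT10} found this on the variety of lines of a cubic fourfold
containing a cubic scroll. As $t$ grows, the ray $H+t\eta$ passes through the
ample cones of an infinite sequence of flops
$$F=F_0\dra F_1\dra F_2\dra\cdots.$$
They showed that only two varieties occur in this sequence up to isomorphism,
as the finiteness conjecture of Kawamata and Morrison predicts. The
corresponding finiteness theorems for holomorphic symplectic varieties have
since been proved \cite{Ma11,AV17}. They leave open what the infinitely many
flops do to $\eta$.

We show that they destroy most of its positivity. Let $r$ be the least
codimension that occurs infinitely often among the flopped loci, so that
$2\le r\le n$. Under a recurrence hypothesis on the ray, we
\begin{itemize}
\item prove that the numerical dimension of $\eta$, in the sense of
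\cite{BDPP}, is $r-1$ and not $n$;
\item prove, on $F_j$ for large $j$, an identity in cohomology
$$\eta^r=\sum_V e_V[V],\qquad e_V>0,$$
where $V$ runs over the codimension-$r$ loci that are eventually flopped;
\item construct, for each $n\ge 2$, boundary classes of numerical dimension
one.
\end{itemize}
The hypothesis holds for every expanding eigenclass of a birational
automorphism. It also holds for almost every boundary class when the movable
and positive cones coincide and the Picard rank is at least three. There is no
restriction on the deformation type. The main result is
Theorem~\ref{theo:main}, which rests on the vanishing in
Theorem~\ref{theo:vanish}.

The numerical dimensions were compared by Lehmann \cite{Leh}. Lesieutre
\cite{Les} discovered that they can differ, using an eigenclass on a
Calabi-Yau threefold, where the values are $1$ and $3/2$. Jiang and Wang
\cite{JW} computed the dimension defined by growth of sections for boundary
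classes on holomorphic symplectic manifolds; it equals $n$. Our examples
therefore give a gap of $n-1$. We borrow the use of intersection numbers on
all blowups at once from \cite{BDPP,DF}. The use of weights on the cohomology
ring to study dynamics goes back to Oguiso \cite{Og09}. In form, the identity
resembles McShane's sum over geodesics \cite{McS}.

We do not settle the two larger questions raised by \cite{HT10}, namely the
finiteness of models for Calabi-Yau manifolds, and the density of rational
points in higher dimensions. The obstacle to the second is described in
Remark~\ref{rema:points}.

The paper is arranged as follows. Sections~\ref{sect:chambers} and
\ref{sect:products} collect the facts we need on flops and on positive
products. Section~\ref{sect:weights} characterizes $\eta^r$ by its rate of
decay along the ray. Section~\ref{sect:limits} proves the vanishing theorem by
passing to a limit of translates of the ray. In Section~\ref{sect:sum} we
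derive the identity, and Section~\ref{sect:examples} contains examples.

\

We work over the complex numbers.

\section{Chambers and contractions}
\label{sect:chambers}

Let $\sigma$ be the symplectic form on $F$ and $\cP\subset N^1(F)_{\bR}$ the
open positive cone. Write $\cM$ for the intersection of $\cP$ with the closed
movable cone, and $\Gamma$ for the image of $\Bir(F)$ in the orthogonal group
of $N^1(F)$. A {\em model} of $F$ is a projective irreducible holomorphic
symplectic manifold $F'$ with a birational map $\phi:F\dra F'$. This map
identifies the second cohomology groups and the symplectic forms. It is an
open immersion away from its indeterminacy locus $\Ind(\phi)$, which has
codimension at least two.

The next three propositions are known.

\begin{prop}[\cite{Hu99,HT09,BCHM}] \label{prop:chambers}
Every class in $\cP$ is big. The cone $\cM$ is the union of the chambers
$\Nef(F')\cap\cP$, where $F'$ runs over the models. A compact subset of $\cM$
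meets only finitely many chambers and facets, and the facets are rational. Two
chambers with a common facet are related by the flop of an elementary small
contraction.
\end{prop}

Given $1\le r\le n$, put
$$\Omega=(\sigma\bar\sigma)^{n-r}.$$
We use the same letter for its pullback to any smooth variety birational to
$F$. It is invariant under $\Bir(F)$. Multiplication by $\Omega$ is an
isomorphism $H^{r,r}(F)\ra H^{2n-r,2n-r}(F)$ \cite{Fu}.

\begin{prop} \label{prop:contraction}
Let $V$ be a component, of codimension $r$, of the exceptional locus of an
elementary contraction $\pi$ of $F$. Then $r\le n$. If the divisor class $D$
is nonzero on the contracted curves, then $D^r\cdot[V]\cdot\Omega\neq 0$.
\end{prop}
\begin{proof}
By \cite{Wi,Ka}, the general fiber of $V\ra\pi(V)$ has dimension $r$, and
$\sigma|_V$ is generically the pullback of a symplectic form on $\pi(V)$. The
number in question is thus the degree of $D^r$ on the fiber times the positive
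volume of $\pi(V)$. One of $\pm D$ is ample on the fiber.
\end{proof}

\begin{prop} \label{prop:transport}
Let $\phi:F\dra F'$ be a model and $U=F\setminus\Ind(\phi)$, regarded as open
in both varieties. There is an isomorphism of graded rings and Hodge
structures
$$T_\phi:H^*(F)\ra H^*(F')$$
that equals $\phi_*$ on $H^2$, preserves the integral, and commutes with
restriction to $U$.
\end{prop}
\begin{proof}
This follows from Huybrechts' construction \cite[4.6]{Hu99}; see also
\cite{Ri}. He deforms $F'$ with a very ample bundle, and $F$ with the
transform of this bundle, in two families over a disc that are isomorphic away
from the origin. The sections of the bundles extend to the families and define
this isomorphism. Hence it extends to an open immersion along $U$. Parallel
transport gives $T_\phi$. Both families are trivial as smooth manifolds near
any compact subset of $U$, compatibly with the isomorphism, which gives the
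last assertion.
\end{proof}

The form $\Omega$ is the product of a holomorphic form of even degree with its
conjugate. Its wedge product with a strongly positive form of complementary
degree is therefore nonnegative, on any subvariety. In particular
\begin{equation} \label{eq:pos}
E\cdot D_1\cdots D_{2r-1}\cdot\Omega\ge 0
\end{equation}
for pseudoeffective $E$ and nef $D_i$ on any smooth projective variety
birational to $F$.

\begin{lemm} \label{lemm:degree}
Let $H$ be ample on $F$. There is $c>0$ such that
$Z\cdot H^r\cdot\Omega\ge c\,Z\cdot H^{2n-r}$ for every effective cycle $Z$ of
codimension $r$.
\end{lemm}
\begin{proof}
On a subspace of codimension $r$ in a tangent space, $\sigma$ has rank at
least $2n-2r$. So $\sigma^{n-r}$ is nonzero there, and $\omega^r\wedge\Omega$
is strictly positive there for a K\"ahler form $\omega$ in the class $H$. The
Grassmann bundle of these subspaces is compact.
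\end{proof}

\section{Positive products}
\label{sect:products}

By a {\em blowup} we mean a birational morphism $p:W\ra F$ with $W$ smooth and
projective. We identify classes on $W$ with their pullbacks to higher blowups.

Let $M\in\cM$. Choose a model on which $M$ is nef, and let $\ov M$ be the
pullback of $M$ from this model to a blowup dominating it. By the negativity
lemma, $\ov M$ does not depend on the model chosen, and
$$p^*M=\ov M+\sum_E\ord_E(M)\,E,\qquad \ord_E(M)\ge 0,$$
where $E$ runs over the $p$-exceptional prime divisors. We use the following
properties.
\begin{enumerate}
\item[(a)] The map $M\mapsto\ov M$ is linear on each chamber. On a compact
subset of $\cM$ it is continuous, with values in $N^1(W)_{\bR}$ for a single
$W$.
\item[(b)] The class $\ov{M+M'}-\ov M-\ov{M'}$ is effective and exceptional,
as one sees on a model where $M+M'$ is nef. Thus $\ord_E$ is subadditive.
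\item[(c)] If $M'-M$ lies in the closed movable cone, then $\ov{M'}-\ov M$ is
pseudoeffective. Indeed, apply (b) to $(1-\delta)M$ and $M'-M+\delta M$, and
let $\delta\ra 0$.
\item[(d)] If $M$ is ample on the model $\phi:F\dra F'$, then $\ord_E(M)>0$
exactly when $p(E)\subset\Ind(\phi)$. For very ample $M$ this says that
$\Ind(\phi)$ is the base locus, and the general case follows from (a).
\end{enumerate}

For any blowup $W$, let $\langle M^r\rangle_W\in H^{r,r}(W)$ be the
pushforward of $\ov M^{\,r}$ from a higher blowup. It is a limit of effective
classes. We fix a norm on each cohomology group.

\begin{lemm} \label{lemm:bound}
There is a constant $C_W$ with $\|\langle M^r\rangle_W\|\le C_W\|M\|^r$ for
all $M\in\cM$.
\end{lemm}
\begin{proof}
Let $D$ be ample on $W$ with $D^{2n}=1$. The Khovanskii-Teissier inequalities
give
$$\ov M^{\,r}\cdot D^{2n-r}\le(\ov M\cdot D^{2n-1})^r
\le(p^*M\cdot D^{2n-1})^r.$$
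The norm of an effective class is bounded by a multiple of its degree.
\end{proof}

For a boundary class $\eta$ and an ample class $H$, define
$$\langle\eta^r\rangle=\lim_{\eps\ra 0}\langle(\eta+\eps H)^r\rangle_F,
\qquad \nu(\eta)=\max\{r:\langle\eta^r\rangle\neq 0\}.$$
Since $\ov M$ is the positive part of a Zariski decomposition of $M$, these
are the positive product and the numerical dimension of \cite{BDPP}. By (c),
the limit exists and is unchanged if $H$ is replaced by a class $H'$ ample on
another model. Each of $\ov H$ and $\ov{H'}$ is dominated by a multiple of the
other, so $\nu(\eta)$ is the same on all models. Also, if
$\langle\eta^r\rangle=0$ then all higher products vanish, because
$\ov{\eta+\eps H}$ is dominated by a fixed multiple of $H$.

\begin{lemm} \label{lemm:segre}
Let $M$ be ample on the model $\phi:F\dra F'$, and suppose that $\Ind(\phi)$
has codimension at least $r$. Then $\langle M^k\rangle_F=M^k$ for $k<r$, and
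$$\langle M^r\rangle_F=M^r-\sum_V e_V(M)[V],\qquad e_V(M)>0,$$
where $V$ runs over the components of $\Ind(\phi)$ of codimension $r$. If $M'$
is another such class and $\ord_E(M)\le\ord_E(M')$ for all $E$, then
$e_V(M)\le e_V(M')$.
\end{lemm}
\begin{proof}
Write $\ov M=p^*M-N$ and expand. The cycle $p_*((-N)^k)$ is supported on
$\Ind(\phi)$. It vanishes for $0<k<r$, and for $k=r$ it has the form
$-\sum e_V(M)V$. Here $e_V(M)$ is the intersection number $N\cdot(-N)^{r-1}$
over the generic point of $V$, where $-N$ is relatively nef. If $N\le N'$,
then
$$e_V(M')-e_V(M)=(N'-N)\cdot\sum_{a+b=r-1}(-N)^a(-N')^b\ge 0.$$
For very ample $M$, the number $e_V(M)$ is the Samuel multiplicity of the base
ideal along $V$, which is positive. Positivity in general follows from (a) and
the monotonicity.
\end{proof}

\section{Weights on cohomology}
\label{sect:weights}

We recall a theorem of Verbitsky \cite{Ve} and Looijenga-Lunts \cite{LL}. The
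Lie algebra generated by the Lefschetz operators and their duals contains
$\mathfrak{so}(H^2(F,\bR))$, which acts on $H^*(F,\bR)$ by derivations
extending its standard action. The complexification of this subalgebra
contains the operator that multiplies $H^{p,q}$ by $(p-q)/2$.

\begin{lemm} \label{lemm:proper}
Let $G$ be the group of graded ring automorphisms of $H^*(F,\bR)$ that are
isometries on $H^2$. The restriction $G\ra\mathrm{O}(H^2(F,\bR))$ is proper.
\end{lemm}
\begin{proof}
The image contains the identity component, so it suffices to show that the
kernel is compact. An element of the kernel commutes with the Lefschetz
operators and their duals, hence preserves the Hodge and Lefschetz
decompositions. It also fixes the top power of a K\"ahler class. It therefore
preserves the positive definite Hodge-Riemann inner product.
\end{proof}

\begin{prop} \label{prop:weights}
Let $\xi$ be a boundary class, $A\in\cP$, and $r\le n$. Let
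$\phi_k:F\dra F'$ be birational maps to a fixed holomorphic symplectic
manifold, and put $T_k=T_{\phi_k}$. Suppose that $s_k\ra\infty$ and that the
classes $T_k(A+s_k\xi)/\sqrt{s_k}$ stay in a compact subset of the positive
cone of $F'$. If $z\in H^{2r}(F,\bR)$ satisfies
$$\|T_kz\|=O(s_k^{-r/2}),$$
then $z$ is a multiple of $\xi^r$.
\end{prop}
\begin{proof}
Write $A=a\xi+\xi'$ with $\xi'$ isotropic. Let
$h\in\mathfrak{so}(H^2(F,\bR))$ act by $1$ on $\xi$, by $-1$ on $\xi'$, and by
$0$ on their orthogonal complement. Over the complex numbers $h$ is conjugate
to the operator $(p-q)/2$. Thus it is diagonalizable on $H^{2r}$ with
eigenvalues at most $r$, and the eigenspace for $r$ has dimension
$h^{2r,0}=1$. This eigenspace contains $\xi^r$, which is nonzero because
$\xi^nA^n\neq 0$ by the Fujiki relation.

Put $a_k=\exp(\frac12\log(s_k)\,h)\in G$. The ring isomorphism $T_ka_k$ maps
$$(1+a/s_k)\xi+\xi'\longmapsto T_k(A+s_k\xi)/\sqrt{s_k}.$$
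It also maps the plane spanned by the real and imaginary parts of $\sigma$ to
the corresponding plane for $F'$. So on $H^2$ it is an isometry carrying a
member of a compact family of positive three-planes to a member of another
such family. Since the signature is $(3,b_2-3)$, these isometries form a
bounded set. By Lemma~\ref{lemm:proper}, the maps $T_ka_k$ and their inverses
are bounded on all of cohomology. Hence $\|a_k^{-1}z\|=O(s_k^{-r/2})$. But
$a_k^{-1}$ acts by $s_k^{-w/2}$ on the eigenspace of weight $w$, so $z$ has
only a component of weight $r$.
\end{proof}

\section{Limits of a ray}
\label{sect:limits}

Fix a boundary class $\eta$ and an ample class $H$. The classes $H+t\eta$,
$t\ge 0$, trace out a geodesic ray in the hyperbolic space $\cP/\bR_{>0}$. We
call $\eta$ {\em recurrent} if there are $t_i\ra\infty$ and $g_i\in\Gamma$
such that $g_i(H+t_i\eta)/\sqrt{t_i}$ stays in a compact subset of $\cP$. This
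does not depend on the choice of $H\in\cP$, since two rays with the same
endpoint stay a bounded distance apart.

A pair $(L,\xi)$ is a {\em limit} of $\eta$ if, for some $t_i\ra\infty$ and
$g_i\in\Gamma$,
$$g_i(H+t_i\eta)/\sqrt{t_i}\ra L,\qquad \sqrt{t_i}\,g_i\eta\ra\xi.$$
In this case $(L,\xi)=(H,\eta)>0$, so $\xi$ is a boundary class. For $u>-1$ we
have
\begin{equation} \label{eq:Mu}
M_u:=L+u\xi=\lim_i g_i\left(H+(1+u)t_i\eta\right)/\sqrt{t_i}.
\end{equation}
Its square is $2(1+u)(H,\eta)$, so $M_u\in\cM$.

\begin{theo} \label{theo:vanish}
Suppose that $\eta$ has a limit $(L,\xi)$ with $\xi$ recurrent. Suppose that
$L$ is nef on a model $F_*$ admitting an elementary small contraction whose
curves are negative on $\xi$, and whose exceptional locus has a component $V$
of codimension $r$. Then $\langle\eta^r\rangle=0$.
\end{theo}

\begin{proof}
Assume that $\langle\eta^r\rangle\neq 0$. We will construct a nonzero limit of
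translates of this product that does not see the flopped loci. Its class must
then be a multiple of $\xi^r$, and this contradicts
Proposition~\ref{prop:contraction}. From now on, blowups $p:W\ra F_*$ and the
numbers $\ord_E$ are taken over $F_*$.

\begin{lemm} \label{lemm:Theta}
There are classes $N_i\in\cM$ with $N_i\ra\xi$, and a number $c>0$, such that
$$\lim_i\ \ov{N_i}^{\,r}\cdot\ov{M_{u_1}}\cdots\ov{M_{u_r}}\cdot\Omega=c
\quad\text{for all }u_1,\ldots,u_r>-1.$$
\end{lemm}
\begin{proof}
For $\eps>0$ and $x_1,\ldots,x_r\ge 0$, put
$$\psi_\eps(x_1,\ldots,x_r)=\left(\ov{\eta+\eps H}\right)^r\cdot
\ov{H+x_1\eta}\cdots\ov{H+x_r\eta}\cdot\Omega.$$
By (c) and (\ref{eq:pos}), this is nondecreasing in $\eps$ and in each $x_k$.
Thus $\psi(x)=\lim_{\eps\ra 0}\psi_\eps(x,\ldots,x)$ exists and is
nondecreasing. Lemma~\ref{lemm:degree} gives
$\psi(0)=\langle\eta^r\rangle\cdot H^r\cdot\Omega>0$. Let $c\in(0,\infty]$ be
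the limit of $\psi$ at infinity.

Choose $\eps_i>0$ so small that $\eps_i\sqrt{t_i}\,g_iH\ra 0$, and that
$\psi_{\eps_i}(x,\ldots,x)$ is within $1/i$ of $\psi(x)$ for $x=\sqrt{t_i}$
and for $x=t_i^2$. Put $N_i=\sqrt{t_i}\,g_i(\eta+\eps_iH)$. For fixed
$u_1,\ldots,u_r$, monotonicity gives
$$\psi_{\eps_i}\left((1+u_1)t_i,\ldots,(1+u_r)t_i\right)\ra c.$$
These intersection numbers are invariant under $\Bir(F)$, and the powers of
$\sqrt{t_i}$ cancel. So the left side is the product of
$\ov{N_i}^{\,r}\cdot\Omega$ with the nef classes attached to the $i$-th terms
of (\ref{eq:Mu}). By (a), the latter converge to the $\ov{M_{u_k}}$ on a fixed
blowup $W$. By Lemma~\ref{lemm:bound}, the classes $\langle N_i^r\rangle_W$
are bounded. This proves the formula, and shows that $c$ is finite.
\end{proof}

Fix a nonprincipal ultrafilter on the indices $i$. For each blowup $W$, let
$\Theta_W$ be the limit of the bounded sequence $\langle N_i^r\rangle_W$ along
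it. These classes are compatible with pushforward, so we may intersect
$\Theta$ with classes on any blowup.

Let $A$ be an ample class on $F_*$ that lies on no rational hyperplane.
Consider $s>0$ such that $A+s\xi$ is ample on a model $\phi:F_*\dra F'$. This
excludes only a discrete set of values of $s$. Put $U=F_*\setminus\Ind(\phi)$,
and choose a common resolution
$$F_*\stackrel{p}{\longleftarrow}W\stackrel{p'}{\longrightarrow}F'$$
that is an isomorphism over $U$, with $W\setminus U$ a simple normal crossings
divisor. For $D\in N^1(W)_{\bR}$ put
$$\chi(D)=(\xi,p_*D)/(\xi,L).$$

\begin{lemm} \label{lemm:linear}
For all $D_1,\ldots,D_r\in N^1(W)_{\bR}$,
$$\Theta\cdot D_1\cdots D_r\cdot\Omega=c\,\chi(D_1)\cdots\chi(D_r).$$
\end{lemm}
\begin{proof}
We prove by induction on $k$ that
$$\Theta\cdot D_1\cdots D_k\cdot\ov{M_{u_{k+1}}}\cdots\ov{M_{u_r}}\cdot\Omega
=c\,\chi(D_1)\cdots\chi(D_k)$$
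for all $u_j>-1$. The case $k=0$ is Lemma~\ref{lemm:Theta}. For the inductive
step we may assume, by linearity, that $D_1,\ldots,D_k$ are ample. For a
divisor class $D$ on any blowup, set
$$\gamma(D)=\Theta\cdot D_1\cdots D_k\cdot D\cdot
\ov{M_{u_{k+2}}}\cdots\ov{M_{u_r}}\cdot\Omega.$$
By (\ref{eq:pos}), $\gamma$ is nonnegative on effective divisors. By the
inductive hypothesis, $\gamma(\ov{M_u})=c\,\chi(D_1)\cdots\chi(D_k)$ for all
$u>-1$.

For $u>0$, write $L=aM_{-1/2}+bM_u$ with $a,b>0$ and $a+b=1$. Since $L=M_0$ is
nef on $F_*$,
\begin{equation} \label{eq:kink}
\ov L-a\ov{M_{-1/2}}-b\ov{M_u}
=\sum_E\left(a\,\ord_E(M_{-1/2})+b\,\ord_E(M_u)\right)E
\end{equation}
on a sufficiently high blowup. The left side is killed by $\gamma$. Hence
$\gamma$ kills every prime divisor occurring on the right, on this or any
higher blowup. This has two consequences.

First, $\gamma(p^*M_u)=\gamma(\ov{M_u})$ is independent of $u>0$, so
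$\gamma(p^*\xi)=0$. The linear form $\gamma\circ p^*$ is nonnegative on $\cP$,
whose classes are big, and vanishes at the boundary point $\xi$. It is
therefore a multiple of $(\xi,\cdot)$.

Second, take $u$ so large that $A-(s/u)L$ is ample on $F_*$. From
$$A+s\xi=\left(A-(s/u)L\right)+(s/u)M_u$$
and (b) we get $\ord_E(A+s\xi)\le(s/u)\,\ord_E(M_u)$. By (d), every divisor
lying over $\Ind(\phi)$ then occurs in (\ref{eq:kink}). So $\gamma$ kills the
components of $W\setminus U$.

Thus $\gamma(D)=\gamma(p^*p_*D)=\gamma(\ov L)\chi(D)$ for
$D\in N^1(W)_{\bR}$, which completes the induction.
\end{proof}

\begin{lemm} \label{lemm:support}
If $\beta\in H^{r,r}(W)$ restricts to zero on $U$, then
$\Theta\cdot\beta\cdot\Omega=0$.
\end{lemm}
\begin{proof}
By \cite[8.2.8]{De}, $\beta$ is a sum of Gysin images of $(r-1,r-1)$-classes
on the components of $W\setminus U$. So we may assume that $\beta$ is the
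image of a closed real form $\beta_0$ on one component $E$. Let $\omega$ be a
K\"ahler form in an ample class $D$ on $W$. For large $C$, the forms
$C\omega^{r-1}\pm\beta_0$ on $E$ are strongly positive.

Let $W_i\ra W$ be a blowup on which $\ov{N_i}$ is defined. The number
$\ov{N_i}^{\,r}\cdot\beta\cdot\Omega$ is the integral of
$\ov{N_i}^{\,r}\beta_0\Omega$ over the effective divisor obtained by pulling
$E$ back to $W_i$. Approximating the nef class $\ov{N_i}$ by K\"ahler classes,
we find
$$|\ov{N_i}^{\,r}\cdot\beta\cdot\Omega|
\le C\,\ov{N_i}^{\,r}\cdot E\cdot D^{r-1}\cdot\Omega,$$
with $C$ independent of $i$. By Lemma~\ref{lemm:linear}, the limit of the
right side is $Cc\,\chi(E)\chi(D)^{r-1}=0$.
\end{proof}

Let $z=p_*\Theta_W\in H^{r,r}(F_*)$, which does not depend on $s$, and let
$z'=p'_*\Theta_W$. We have $z\cdot L^r\cdot\Omega=c$, so $z\neq 0$.

For large $s$ the class $A+s\xi$ is negative on the contracted curves, which
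cover $V$. Then $V\subset\Ind(\phi)$, and Lemma~\ref{lemm:support} applied to
$p^*[V]$ gives
\begin{equation} \label{eq:orth}
z\cdot[V]\cdot\Omega=0.
\end{equation}

Next let $\beta\in H^{r,r}(F')$. By Proposition~\ref{prop:transport}, the
class $p^*T_\phi^{-1}\beta-p'^*\beta$ restricts to zero on $U$.
Lemma~\ref{lemm:support} gives
$$T_\phi z\cdot\beta\cdot\Omega=z\cdot T_\phi^{-1}\beta\cdot\Omega
=z'\cdot\beta\cdot\Omega.$$
Since multiplication by $\Omega$ is an isomorphism, $T_\phi z=z'$. Now $z'$ is
the limit of the classes $\langle(\phi_*N_i)^r\rangle_{F'}$, so
Lemma~\ref{lemm:bound} on $F'$ yields
\begin{equation} \label{eq:decay}
\|T_\phi z\|\le C_{F'}\|T_\phi\xi\|^r.
\end{equation}

Finally, we use the recurrence of $\xi$. There are $s_k\ra\infty$ such that
suitable $\Gamma$-translates of $(A+s_k\xi)/\sqrt{s_k}$ stay in a compact
subset of $\cM$. Perturb the $s_k$ and pass to a subsequence. By
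Proposition~\ref{prop:chambers}, the translates are then ample on a single
model $F'$. We obtain birational maps $\phi_k:F_*\dra F'$ as in
Proposition~\ref{prop:weights}, and (\ref{eq:decay}) holds for each of them.
The isotropic class $T_k\xi$ has pairing $(\xi,A)/\sqrt{s_k}$ with a class in
a fixed compact subset of the positive cone. Hence $\|T_k\xi\|=O(s_k^{-1/2})$,
and $\|T_kz\|=O(s_k^{-r/2})$.

By Proposition~\ref{prop:weights}, $z$ is a nonzero multiple of $\xi^r$. Thus
$z\cdot[V]\cdot\Omega\neq 0$ by Proposition~\ref{prop:contraction},
contradicting (\ref{eq:orth}).
\end{proof}

\section{Summing over the flops}
\label{sect:sum}

Let $\eta$ be a boundary class. For a very general ample class $H$, the ray
$H+t\eta$ meets no face of codimension two, so it determines a sequence of
flops
$$F=F_0\dra F_1\dra\cdots.$$
If the sequence is finite then $\eta$ is nef on the last model, and
$\nu(\eta)=n$. We assume that it is infinite, and write $r_j$ for the
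codimension of the locus flopped in $F_j$.

The $j$-th flop takes place at a point $L_j$ of the ray, on the hyperplane
orthogonal to a class $\rho_j$ of negative square. The hyperbolic angle
$\theta_j$ between the ray and this wall is given by
\begin{equation} \label{eq:angle}
\sin\theta_j=\frac{|(\eta,\rho_j)|}{(\eta,L_j)}
\sqrt{\frac{(L_j,L_j)}{-(\rho_j,\rho_j)}}.
\end{equation}

By Markman's cone theorem \cite[6.25]{Ma11}, $\Gamma$ has a rational
polyhedral fundamental domain on the rational hull of the movable cone.
Suppose that $\cM=\cP$ and that the Picard rank is at least three. Then
$\Gamma\backslash\cP/\bR_{>0}$ is a hyperbolic orbifold of finite volume. In
this situation, we call $\eta$ {\em generic} if its ray is dense in the unit
tangent bundle of the orbifold. Since the geodesic flow is ergodic, almost
every boundary class is generic.

\begin{theo} \label{theo:main}
Let $F$ be a projective irreducible holomorphic symplectic manifold and $\eta$
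a boundary class with an infinite sequence of flops. Put $r=\liminf r_j$.
Assume one of the following:
\begin{enumerate}
\item $f^*\eta=\lambda\eta$ for some $f\in\Bir(F)$ and $\lambda>1$;
\item $F$ has no nonzero isotropic integral divisor class, and the angles
$\theta_j$ with $r_j=r$ do not tend to zero;
\item $\cM=\cP$, the Picard rank is at least three, and $\eta$ is generic.
\end{enumerate}
Then
$$\nu(\eta)=r-1.$$
Choose $j$ so that $r_k\ge r$ for all $k\ge j$. Let $V$ run over the
codimension-$r$ components of the indeterminacy loci of the maps
$F_j\dra F_k$, $k>j$. Then there is an absolutely convergent expansion
\begin{equation} \label{eq:main}
\eta^r=\sum_Ve_V[V]\quad\text{in }H^{2r}(F_j,\bR),\qquad e_V>0.
\end{equation}

In case (3), $r$ is the least codimension of any flop of any model of $F$, and
one may take $j=0$.
\end{theo}

\begin{proof}
We first check the hypotheses of Theorem~\ref{theo:vanish}.

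In cases (1) and (2), the ray lies in $\Gamma\cdot K$ for a compact subset $K$
of hyperbolic space. In case (1) this holds because the ray is asymptotic to
the axis of $f^*$, and powers of $f^*$ suffice. In case (2) it holds because
the extremal rays of Markman's fundamental domain have positive square.

Translate the points $L_j$ with $r_j=r$ into $K$. By
Proposition~\ref{prop:chambers}, after passing to a subsequence, the chambers
$\Nef(F_j)$ and the facets being crossed are carried to one chamber
$\Nef(F_*)$ and one facet. A further subsequence gives a limit $(L,\xi)$ with
$L$ on this facet. The class $\xi$ is nonpositive on the curves contracted by
the facet. It is in fact negative on them: in case (1) because $\xi$ and the
translates of $\eta$ are all proportional, and in case (2) by
(\ref{eq:angle}). By (\ref{eq:Mu}), the ray $L+u\xi$ lies in the closed set
$\Gamma\cdot K$. So $\xi$ is recurrent.

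In case (3), every tangent vector is a limit of translates of the ray. Hence
the ray crosses infinitely many translates of every facet between two
chambers, which proves the last assertion of the theorem. Choose a model $F_*$
with a flopping contraction of codimension $r$, and an ample class $L$ on it.
The class $\eta$ is recurrent, and its translates are dense in the boundary
sphere. So there is a recurrent $\xi$ that is negative on the contracted
curves. After rescaling, $(L,\xi)$ is a limit of $\eta$.

Thus $\langle\eta^r\rangle=0$ in all three cases, on $F$ and so on every
model.

Now work on $F_j$, and let $H_j$ be a point of the ray that is ample there.
For $\eps$ outside a countable set, $M_\eps=\eta+\eps H_j$ is ample on some
$F_k$. The indeterminacy locus of $F_j\dra F_k$ lies in the union of the
proper transforms of the loci flopped along the way. It therefore has
codimension at least $r$. Lemma~\ref{lemm:segre} gives
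$$\langle M_\eps^{r-1}\rangle=M_\eps^{r-1},\qquad
\langle M_\eps^r\rangle=M_\eps^r-\sum_Ve_V(M_\eps)[V].$$
The first equation shows that $\langle\eta^{r-1}\rangle=\eta^{r-1}\neq 0$.
Hence $\nu(\eta)=r-1$.

By (b), $\ord_E(M_\eps)$ is nondecreasing as $\eps$ decreases. So is
$e_V(M_\eps)$, which we take to be zero as long as $V$ is not in the
indeterminacy locus. Let $e_V$ be its limit. Taking degrees in the second
equation shows that $\sum e_V\deg V$ is finite. By monotone convergence, the
limit of that equation is
$$0=\langle\eta^r\rangle=\eta^r-\sum_Ve_V[V].$$
\end{proof}

Let us call the indeterminacy loci of the maps from $F$ to its models the {\em
flopping loci} of $F$.

\begin{coro}
Suppose that $\cM=\cP$, that the Picard rank is at least three, and that $F$
admits a flop. Let $r$ be the least codimension of a flop of a model of $F$.
The closed convex cone spanned by the codimension-$r$ components of the
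flopping loci contains $\eta^r$ for every boundary class $\eta$. In
particular, every subvariety of dimension at least $2r-1$ meets a flopping
locus.
\end{coro}
\begin{proof}
The first assertion holds for generic $\eta$ by (\ref{eq:main}), and so for
all $\eta$ by continuity. Suppose that $Z$ has dimension $k\ge 2r-1$ and
misses all the flopping loci. Then $\eta^r\cdot[Z]=0$ for every boundary
class. An ample class $H$ is a sum of two boundary classes, and expanding
gives $H^k\cdot[Z]=0$, which is absurd.
\end{proof}

\section{Examples}
\label{sect:examples}

Let $F$ be the variety of lines on a very general cubic fourfold containing a
cubic scroll. We take the following facts from \cite{HT10}. The Picard lattice
has a basis $g,\tau$ with
$$(g,g)=(g,\tau)=6,\qquad(\tau,\tau)=2.$$
The class $\eta=g-(3-\sqrt6)\tau$ is an expanding eigenclass of a birational
automorphism. The first flop along its ray is that of a plane $P$ of degree
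$9$, whose lines are dual to $\frac12(3g-2\tau)$. The second is that of the
transform of a surface $S'$ of degree $27$, whose lines are dual to
$\frac12(7g-4\tau)$.

Here $r=2$. Theorem~\ref{theo:main} gives $\nu(\eta)=1$, and pairing
(\ref{eq:main}) with $g^2$ gives
$$\sum_Ve_V\deg V=2(\eta,g)^2=72(\sqrt6-2)^2=14.5\ldots.$$
Suppose that $V$ is first flopped as a plane with line class $\ell$. Past that
wall, $M_\eps$ has multiplicity at least $|M_\eps\cdot\ell|$ along $V$. So
$e_V\ge(\eta\cdot\ell)^2$, by the monotonicity in Lemma~\ref{lemm:segre}. The
surfaces $P$ and $S'$ therefore account for at least
$$9(18-7\sqrt6)^2+27(42-17\sqrt6)^2=10.0\ldots$$
of the total.

The same value of $\nu$ occurs in every dimension.

\begin{prop}
For each $n\ge 2$, there are a projective manifold of $K3^{[n]}$-type with
Picard rank two and a boundary class $\eta$ on it such that $\nu(\eta)=1$,
while $\vol(\eta+\eps H)$ has order $\eps^n$.
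\end{prop}
\begin{proof}
Let $\Sigma$ be a very general K3 surface of genus $n$. The birational map
from $\Sigma^{[n]}$ to the compactified Jacobian has indeterminacy of
codimension two \cite{Ma01}. So some manifold of this type, of Picard rank
two, has a flop of codimension two. Let $\rho$ be the primitive class
orthogonal to its wall, with $(\rho,\rho)=-a$ and divisibility $e$. By
Eichler's criterion, $\rho$ is orthogonal to a hyperbolic plane in the
$K3^{[n]}$ lattice. For large $m$, choose a primitive vector $h$ in this plane
with
$$(h,h)=aD,\qquad D=m(e^2m-2).$$
By surjectivity of the period map, there is a projective $F$ with Picard
lattice $\bZ\rho\oplus\bZ h$. Identify this lattice with $\bZ[\sqrt D]$, so
that the form is $-a$ times the norm. The element
$$\epsilon_0=(e^2m-1)+e\sqrt D$$
has norm one. In particular, $D$ is not a square.

The primitive classes defining walls, flopping or divisorial, have square
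bounded in terms of $n$ \cite{BHT}. Let $x+y\sqrt D$ have bounded norm. After
multiplying by a power of $\epsilon_0$, we may assume that
$|y|\sqrt D=O(\sqrt{\epsilon_0})$. Since $\epsilon_0/D\ra 0$, this forces
$y=0$ for large $m$. So the only possible wall classes are
$\pm\epsilon_0^k\rho$.

Each of these has the form $x\rho+yh$ with $e\mid y$ and
$x\equiv\pm1\pmod e$. It thus has the same square and divisibility as $\rho$
and, up to sign, the same class in the discriminant group. So it is monodromy
equivalent to $\pm\rho$ \cite[\S9]{Ma11}. By the deformation invariance of
contraction loci \cite{AV21}, it defines a flop of codimension two.

Consequently $\cM=\cP$, and both boundary rays are irrational. By the cone
theorem, they are eigenrays of a birational automorphism of infinite order.
Theorem~\ref{theo:main} applies with $r=2$.
\end{proof}

\begin{rema}[Toward rational points] \label{rema:points}
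In \cite{HT10}, density of rational points is deduced from the Zariski density
of the flopped planes. Identity (\ref{eq:main}) shows, in every dimension,
that the flopping loci are large in cohomology. It does not show that they are
Zariski dense. In particular, we have not excluded that finitely many
subvarieties are flopped over and over, so that the sum has finitely many
terms.
\end{rema}

\end{document}
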